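# A short proof of the structure theorem for vanishing ideals of algebraic toric sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rentería-Márquez, Simis and Villarreal proved that the vanishing ideal of a projective set parameterized by monomials over a finite field is an explicit elimination ideal, and that it is a radical Cohen–Macaulay lattice ideal of dimension one. We read all of these assertions off a single ring homomorphism, after one dimension count. The proof treats Laurent monomials with no extra work. It uses no Gröbner bases, division algorithm, Nullstellensatz, primary decomposition or theorem on characters. The same method gives a short proof of their saturation criterion.

## 1. The theorem

Let $K=\mathbb F_q$, $m=q-1$ and $T=(K^*)^n$. Fix $v_1,\dots,v_s\in\mathbb Z^n$, and let
$$X=\{[x^{v_1}:\dots:x^{v_s}] : x\in T\}\subset\mathbb P^{s-1}.$$
The *vanishing ideal* $I(X)\subset S=K[t_1,\dots,t_s]$ is generated by the homogeneous polynomials that vanish on $X$. Thus $F\in I(X)$ if and only if every homogeneous component $F_d$ of $F$ vanishes on $X$.

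For $c\in\mathbb Z^s$ put $|c|=\sum c_i$ and $Ac=\sum c_iv_i$. The *lattice ideal* of a subgroup $\Gamma\subset\mathbb Z^s$ is
$$I(\Gamma)=(t^a-t^b : a,b\in\mathbb N^s,\ a-b\in\Gamma).$$
Write $v_i=v_i^+-v_i^-$ for the decomposition into positive and negative parts, and define
$$J=\big(\{y^{v_i^-}t_i-y^{v_i^+}z\}_{i=1}^s,\ \{y_j^{m}-1\}_{j=1}^n\big)\subset B=S[y_1,\dots,y_n,z],$$
$$\Lambda=\{c\in\mathbb Z^s : |c|=0,\ Ac\in m\mathbb Z^n\}.$$
When all $v_i\in\mathbb N^n$, the first $s$ generators of $J$ are simply $t_i-y^{v_i}z$.

**Theorem 1.**

(a) *$I(X)=J\cap S$. The same holds after adjoining a variable $y_0$ to $B$ and the generator $y_0y_1\cdots y_n-1$ to $J$.*

(b) *$I(X)=I(\Lambda)$. In particular, $I(X)$ is a binomial ideal and a lattice ideal. It is radical, and no $t_i$ is a zero divisor on $S/I(X)$.*

(c) *$S/I(X)$ is a Cohen–Macaulay ring of dimension $1$.*

This contains the main theorem of Rentería-Márquez, Simis and Villarreal [RSV, Theorem 2.1] and its Laurent version [RSV, Theorem 2.13].

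## 2. Earlier proofs and what is new

**The original proof.** In [RSV], one inclusion in (a) is proved by binomial expansion, the division algorithm, and a vanishing lemma for polynomials of small degree. The other inclusion and binomiality use Buchberger's algorithm and elimination theory. The lattice property uses a criterion of Eisenbud and Sturmfels [ES, Corollary 2.5]. The remaining assertions come from the primary decomposition of $I(X)$.

**Later proofs.** Tochimani and Villarreal [TV1, Theorem 3.8] extended the elimination formula to rational parameterizations, again by expansion, division and the Combinatorial Nullstellensatz. Şahin [Ş2] gives elimination formulas for other toric ambient spaces.

The simplest earlier proof of the lattice property that I know is [TV2, Theorem 3.2 and Corollary 3.10]. It combines Dedekind's theorem on independence of characters, an induction on the number of terms, and the zero-divisor characterization of lattice ideals. It applies to every submonoid of a projective torus, but it does not give (a). Related results are [ES, Proposition 2.3], [NVV1, Proposition 6.7] and [Ş1]. Starting from the lattice property, Baran and Şahin [BS, Lemma 3.2] identified the lattice as $\Lambda$ by substituting a primitive root.

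So the shortest route to Theorem 1 in this literature uses separate arguments for the elimination formula, the lattice property and the Cohen–Macaulay property.

**What is new.** The contribution is the proof. We compute the quotient $B/J$ instead of manipulating elements of $J$. This quotient is $R[z]$, where $R$ is both the ring of functions on $T$ and the group algebra of $(\mathbb Z/m)^n$. The first description gives the elimination formula and radicality. The second gives the lattice ideal together with its lattice. The identity $(y^{v_i}z)^m=z^m$ gives the dimension.

**Credit for the ingredients.** The two descriptions of $R$ are standard in the theory of toric codes [Ru], [BO, Lemma 3.1]. Observation $(*)$ below is the usual argument that toric ideals are binomial [St, Lemma 4.1]. For graphs, ideals defined as preimages under a monomial map appear in [NVV2]. Subalgebras of $K[G][z]$, for an abelian group $G$, are used to study sumsets in [EM].

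None of these results is assumed here. We use only two textbook facts of commutative algebra, both in part (c):

- Integral extensions preserve Krull dimension.
- A standard graded $K$-algebra of dimension $1$ is Cohen–Macaulay if it has a homogeneous non-zero-divisor of positive degree. This is the condition depth $=$ dimension.

## 3. Proof of Theorem 1

Let $R=K[y_1,\dots,y_n]/(y_1^m-1,\dots,y_n^m-1)$. This ring is spanned by the $m^n$ monomials $y^u$, $u\in(\mathbb Z/m)^n$, which are units. Evaluation maps $R$ to the ring $K^T$ of all functions $T\to K$. This map is onto, because $\prod_j\big(1-(y_j-x_j)^m\big)$ equals $1$ at the point $x$ and $0$ elsewhere. Since $\dim_K K^T=m^n$, we conclude that
$$\text{evaluation } R\to K^T \text{ is an isomorphism, and the } y^u \text{ form a basis of } R. \tag{1}$$

**(a)** Modulo the $y_j^m-1$, the other generators of $J$ are unit multiples of $t_i-y^{v_i}z$, so they just eliminate the variables $t_i$. Likewise, the optional generator just eliminates $y_0$. Hence $B/J=R[z]$, and $J\cap S$ is the kernel of
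$$\Phi:S\to R[z],\qquad t_i\mapsto y^{v_i}z .$$
For $F\in S$ we have $\Phi(F)=\sum_d F_d(y^{v_1},\dots,y^{v_s})\,z^d$. By (1), this is zero exactly when every $F_d$ vanishes on $X$. Thus $J\cap S=\ker\Phi=I(X)$.

**(b)** We use the following observation.

> $(*)$ If a linear map sends each basis vector to a basis vector, then its kernel is spanned by the differences of basis vectors with the same image.

Indeed, a vector lies in the kernel exactly when its coefficients sum to zero on each fibre of the map between the bases.

By (1), $\Phi(t^a)=y^{Aa}z^{|a|}$ belongs to the basis $\{y^uz^d\}$ of $R[z]$, and $\Phi(t^a)=\Phi(t^b)$ if and only if $a-b\in\Lambda$. So $(*)$ gives $I(X)=I(\Lambda)$.

The ring $R[z]\cong K[z]^T$ is reduced, and $y^{v_i}z$ is a non-zero-divisor in it. Both properties pass to the subring $\Phi(S)\cong S/I(X)$.

**(c)** Each generator $y^{v_i}z$ of $\Phi(S)$ has $m$-th power $z^m$. So $\Phi(S)$ is integral over its subring $K[z^m]$, and has dimension $1$. By (b), $t_1$ is a non-zero-divisor of degree $1$. Hence $S/I(X)$ is Cohen–Macaulay. $\qquad\blacksquare$

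## 4. The saturation criterion

The second structure theorem of [RSV] determines when $I(X)$ can be obtained from the toric ideal by saturation. Put
$$H=\{c\in\mathbb Z^s:|c|=0\},\qquad L=A(H)=\sum_{i}\mathbb Z(v_i-v_1),$$
and let $N$ be the kernel of multiplication by $m$ on $\mathbb Z^n/L$. Define
$$Q=I(H\cap\ker A)+(t_2^m-t_1^m,\dots,t_s^m-t_1^m),\qquad Q^{\rm sat}=\big(Q:(t_1\cdots t_s)^\infty\big).$$
Here $I(H\cap\ker A)$ is the toric ideal of the vectors $(v_i,1)$. If the $v_i$ lie on an affine hyperplane missing the origin, then $\ker A\subset H$, so it is also the toric ideal of the $v_i$. The next statement therefore contains [RSV, Theorem 2.5], without the homogeneity hypothesis (compare [RSV, Corollary 2.10]).

**Theorem 2.** *$Q^{\rm sat}\subset I(X)$, with equality if and only if $N=0$.*

*Proof.* Let $S'=K[t_1^{\pm1},\dots,t_s^{\pm1}]$. Clearing denominators shows that $Q^{\rm sat}=QS'\cap S$.

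The ideal $QS'$ is generated by the elements $t^c-1$, where $c\in H\cap\ker A$ or $c=m(e_i-e_1)$. These vectors generate the group
$$\Lambda_0=(H\cap\ker A)+mH.$$
The vectors $c$ with $t^c\equiv1\pmod{QS'}$ form a group, so $QS'=(t^c-1:c\in\Lambda_0)$. By $(*)$, this is the kernel of the natural map from $S'$ to the group algebra $K[\mathbb Z^s/\Lambda_0]$. Restricting the map to $S$ and applying $(*)$ again gives $Q^{\rm sat}=I(\Lambda_0)$.

The descriptions as kernels also show that $t^a-t^b$ lies in $Q^{\rm sat}$ exactly when $a-b\in\Lambda_0$, and lies in $I(X)=I(\Lambda)$ exactly when $a-b\in\Lambda$. So it suffices to compare the two lattices.

Under the surjection $A:H\to L$, the group $\Lambda_0$ is the preimage of $mL$, and $\Lambda$ is the preimage of $L\cap m\mathbb Z^n$. Hence $\Lambda_0\subset\Lambda$ and
$$\Lambda/\Lambda_0\ \cong\ (L\cap m\mathbb Z^n)/mL\ \cong\ \{u\in\mathbb Z^n: mu\in L\}/L\ =\ N, \tag{2}$$
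where the second isomorphism is division by $m$. $\qquad\blacksquare$

## 5. Dimension and length of the codes

In [RSV], Theorem 1 is used to compute the dimension $\dim_K(S/I(X))_d$ and the length $|X|$ of the parameterized code of order $d$ by Gröbner bases. The map $\Phi$ exhibits both numbers directly. The dimension formula below is the familiar one for toric codes [Ru].

**Corollary 3.** *The dimension of $(S/I(X))_d$ is the number of distinct sums $v_{i_1}+\dots+v_{i_d}$ in $(\mathbb Z/m)^n$, with repeated indices allowed. Moreover,*
$$|X|=(q-1)^{\operatorname{rank}L}/|N|.$$

*Proof.* The space $\Phi(S_d)$ has as a basis the elements $y^uz^d$, where $u$ runs over these sums. This proves the first assertion.

Translating by $-dv_1$ turns these sums into the sums of at most $d$ of the elements $v_i-v_1$. For large $d$, these fill the image of $L$ in the finite group $(\mathbb Z/m)^n$. By (2), that image has order
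$$[L:L\cap m\mathbb Z^n]=[L:mL]/|N|=m^{\operatorname{rank}L}/|N|.$$

On the other hand, $F\mapsto F/t_1^d$ embeds $(S/I(X))_d$ in $K^X$. This map is onto for $d\ge m(s-1)$, because the indicator function of $[1:p_2:\dots:p_s]\in X$ is $\prod_{i\ge2}\big(1-(t_i/t_1-p_i)^m\big)$. So for large $d$ the dimension also equals $|X|$. $\qquad\blacksquare$
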